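\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RP}{\mathbb{R}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Winding Numbers and Intrinsic Linking\\ in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorems of Bustamante et al.\ on
minor-minimal intrinsically linked graphs in $\RP^3$: the classification in
connectivity at most two, and the examples $K_{4,4}$ minus an edge and $K_7$
minus two edges. We isotope the graph into a solid torus with prescribed
winding numbers, and then place the solid torus in $\R^3$. This replaces the
diagram arguments of the original proof, and for $K_{4,4}$ minus an edge it
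removes the case analysis altogether.
\end{abstract}

\section{Introduction}

Deleting a projective line from $\RP^3$ leaves an open solid torus. A graph
embedded in $\RP^3$ can be moved off the line, and each oriented cycle then
has an integer winding number. The parity of this number is the class of the
cycle in $H_1(\RP^3)\cong\Z/2\Z$, and the cycle is called
\textit{0-homologous} or \textit{1-homologous} accordingly.

\begin{defn}\label{defn:linked}
A two-component link in $\RP^3$ is \textit{split} if some 3-ball contains one
component and misses the other. An embedding of a graph is \textit{linkless}
if every pair of disjoint cycles is split. A graph with no linkless embedding
is \textit{intrinsically linked in $\RP^3$}.
\end{defn}

A cycle inside a ball is 0-homologous, so a linkless embedding never has two
disjoint 1-homologous cycles.

In $\R^3$, the minor-minimal intrinsically linked graphs are the seven graphs
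of the Petersen family, by the work of Conway and Gordon \cite{cg}, Sachs
\cite{sachs}, and Robertson, Seymour, and Thomas \cite{rst}. One of them is
$K_{4,4}-e$, that is, $K_{4,4}$ with one edge deleted. Write $\mathcal P$ for
the set of the other six. Bustamante, Federman, Foisy, Kozai, Matthews,
McNamara, Stark, and Trickey \cite{b} obtained the next three theorems.

\begin{thm}\label{thm:low}
Let $G=A\cup B$ have connectivity $k\le2$, where $A$ and $B$ share exactly
$k$ vertices and each has a further vertex. If $k\le1$, put $A'=A$ and
$B'=B$. If $k=2$, form $A'$ and $B'$ by making the shared vertices $v_1,v_2$
adjacent in $A$ and $B$. Then $G$ is minor-minimal intrinsically linked in
$\RP^3$ exactly when $A',B'\in\mathcal P$ and, if $k=2$, $v_1v_2\notin E(G)$.
\end{thm}

\begin{thm}\label{thm:k44}
$K_{4,4}-e$ is minor-minimal intrinsically linked in $\RP^3$.
\end{thm}

\begin{thm}\label{thm:k7}
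Deleting two edges from $K_7$, whether adjacent or not, gives a minor-minimal
intrinsically linked graph in $\RP^3$.
\end{thm}

The proofs in \cite{b} rest on two lemmas obtained by deforming diagrams and
changing crossings. For Theorem \ref{thm:k44} they also classify the homology
patterns of $K_{3,3}$ and combine these patterns in seven cases. Later work
treats triple links \cite{ffms}, classifies the signed graphs with linkless
embeddings \cite{duong}, and finds more minor-minimal examples \cite{ipl}. We
use no result from these papers.

Our proof starts from the fact that an isotopy can change the winding numbers
at will, subject only to parity and additivity. A cycle of winding number zero
has the same linking numbers whether the solid torus lies in $\RP^3$ or in
$\R^3$. In $K_{4,4}-e$ we can make every component of every link wind $0$ or
$\pm1$ times. The link that is forced in $\R^3$ then either keeps its linking
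number in $\RP^3$ or has two 1-homologous components. Lemma \ref{lem:wind}
makes this precise, and it supplies the links for all three theorems.

The idea of comparing with an embedding in $\R^3$ is already present in
\cite[Section 3]{b}. The isotopy we use is the familiar slide move for links
in lens spaces (see \cite{hp}), and normalizing along a forest is standard for
signed graphs. What we add is the use of slides to prescribe integer winding
numbers. We also supply a combinatorial step, Lemma \ref{lem:edge}, which
Theorem \ref{thm:low} needs and which is absent from \cite{b}; see
Section \ref{sec:remarks}.

\section{Conventions and Background}

Graphs are finite and simple, and embeddings are tame. Contracting an embedded
edge can be done in a small neighborhood of that edge and creates no new link
types. So a linkless embedding of a graph induces one of each minor. An
intrinsically linked graph is \textit{minor-minimal} if each of its proper
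minors has a linkless embedding.

The \textit{Petersen family} consists of the graphs related to $K_6$ by
$\triangle-Y$ and $Y-\triangle$ exchanges. It includes the Petersen graph and
$K_{3,3,1}$. Each member is 3-connected and has 15 edges. A
\textit{Petersen minor} is a minor belonging to this family. We quote two
theorems about $\R^3$. The second is needed only for Theorem \ref{thm:low}.

\begin{thm}[\cite{cg,sachs}; see also \cite{rst}]\label{thm:cgs}
If $G$ has a Petersen minor, then every embedding of $G$ in $\R^3$ has two
disjoint cycles with nonzero linking number.
\end{thm}

\begin{thm}[\cite{rst}]\label{thm:rst}
If $G$ has no Petersen minor, then $G$ has an embedding in $\R^3$ in which
every cycle bounds a disc whose interior misses $G$.
\end{thm}

Call a graph \textit{apex} if deleting some vertex leaves a planar graph. The
following is well known.

\begin{prop}\label{prop:easy}
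Projective planar graphs and apex graphs have linkless embeddings in $\RP^3$.
\end{prop}

\begin{proof}
A link is split if one component bounds a disc missing the other. This holds
for any two disjoint simple closed curves in $\RP^2\subset\RP^3$. For an apex
graph, draw the planar part in a plane of $\R^3\subset\RP^3$, put the last
vertex above the plane, and join it to its neighbors by segments. Of two
disjoint cycles, one lies in the plane and bounds a disc below it.
\end{proof}

\section{Winding Numbers}

Let $G$ be embedded in $\RP^3$, with its edges oriented. Given integers $x(f)$
on the edges and an oriented cycle $C$, let $x(C)$ be their sum along $C$,
where an edge traversed backwards contributes $-x(f)$. Call $x$ a
\textit{weighting} if $x(C)$ is odd exactly when $C$ is 1-homologous.

\begin{prop}\label{prop:weights}
Suppose that a subgraph $H$ has no 1-homologous cycle. For any orientation of
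the edges of $G$, there is a weighting with values in $\{0,1\}$ that vanishes
on $H$.
\end{prop}

\begin{proof}
Extend a maximal forest of $H$ to a maximal forest $F$ of $G$. Give weight 1
to the edges outside $F$ whose fundamental cycles are 1-homologous, and weight
0 to all other edges. This is a weighting because the fundamental cycles
generate $H_1(G)$. It vanishes on $H$ because the fundamental cycles of edges
of $H$ lie in $H$.
\end{proof}

\begin{lem}\label{lem:wind}
Let $G$ have a Petersen minor and be linklessly embedded in $\RP^3$. For every
weighting $x$ there are disjoint cycles $C,D$ with $|x(C)\,x(D)|\ge2$.
\end{lem}

\begin{proof}
Write $\RP^3$ as the set of nonzero $(z,w)\in\mathbb C^2$ up to real scalars,
and move $G$ off the line $L=\{z=0\}$. The map
$(z,w)\mapsto(z^2/|z|^2,\,w/z)$ identifies $V=\RP^3\setminus L$ with
$S^1\times\mathbb C$. The winding number of a cycle is its class in
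$H_1(V)=\Z$. The line $\{w=0\}$ has winding number 1, so the 1-homologous
cycles are those with odd winding number. A small meridian
$t\mapsto(\varepsilon e^{it},1)$ of $L$ has winding number 2.

Push a thin finger from an edge through $V\setminus G$ and across $L$. This is
an isotopy of $G$ in $\RP^3$. In $V$ it adds a meridian to that edge, and a
half twist of the finger reverses the sign of the meridian. Now fix a maximal
forest of $G$. The winding number of each fundamental cycle differs from its
weight by an even integer. We correct it by finger moves on its edge outside
the forest, which affect no other fundamental cycle. After this, every cycle
$C$ has winding number $x(C)$.

Identify $V$ with an open solid torus in $\R^3$. By Theorem \ref{thm:cgs},
there are disjoint cycles $C,D$ with nonzero linking number in $\R^3$. In
$\RP^3$, some ball contains one of them and misses the other. Hence one of
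$x(C),x(D)$ is even, and it remains to show that neither is zero.

Suppose that $x(C)=0$. Then $C$ bounds an integral 2-chain $S$ in $V$. The
intersection number $S\cdot D$ is, up to sign, the linking number in $\R^3$,
so it is nonzero. Now compute it in $\RP^3$. If the ball contains $D$, then
$D$ is null-homologous in the complement of $C$, so $S\cdot D=0$. If the ball
contains $C$, then $C$ bounds a chain $S'$ in the ball, and
$S\cdot D=(S-S')\cdot D=0$ because $H_2(\RP^3;\Z)=0$. This contradiction shows
that $x(C)\ne0$, and $x(D)\neq0$ by symmetry.
\end{proof}

The following corollary contains both of the diagrammatic lemmas of \cite{b}.

\begin{cor}\label{cor:two}
Let $G$ have a Petersen minor and be linklessly embedded in $\RP^3$. Any two
vertices $u,v$ are avoided by some 1-homologous cycle.
\end{cor}

\begin{proof}
Suppose not. Orient the edges leaving $\{u,v\}$ outwards, and take a
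$\{0,1\}$-valued weighting $x$ that vanishes on $G-\{u,v\}$. If two disjoint
cycles both have nonzero weight, then each contains exactly one of $u,v$. The
weight of each is then the difference of two edge weights, so it is $\pm1$.
This contradicts Lemma \ref{lem:wind}.
\end{proof}

\section{Graphs of Connectivity at Most Two}\label{sec:low}

This section uses Theorem \ref{thm:k44}. Sections \ref{sec:k44} and
\ref{sec:k7} do not depend on it and can be read first.

A \textit{0-sum} of two graphs is their disjoint union, a \textit{1-sum}
identifies a vertex of each, and a \textit{2-sum} identifies an edge of each
and then deletes it. The next two propositions follow the plan of \cite{b}.

\begin{prop}\label{prop:sum}
For $k\le2$, a $k$-sum of two Petersen-family graphs is intrinsically linked
in $\RP^3$.
\end{prop}

\begin{proof}
The sum contains each summand, with the deleted edge replaced by a path
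through the other summand when $k=2$. In a linkless embedding, Corollary
\ref{cor:two} would give a 1-homologous cycle in each summand avoiding the
shared vertices. These two cycles would be disjoint.
\end{proof}

\begin{prop}\label{prop:glue}
Let $H_1\cap H_2$ be empty, a vertex, or an edge with its ends. If $H_1$ has
no Petersen minor and $H_2$ has a linkless embedding in $\RP^3$, then
$H_1\cup H_2$ has a linkless embedding in $\RP^3$.
\end{prop}

\begin{proof}
By adding an isolated or pendant edge to both graphs, we may assume that they
share an edge $e=v_1v_2$. Add to $H_1$ a new path $e'$ of length two from
$v_1$ to $v_2$; this creates no Petersen minor. Embed the result in $S^3$ by
Theorem \ref{thm:rst}, and fix a disc for each cycle of $H_1$. Take a thin
ball around $e'$, with $v_1,v_2$ on its boundary, that meets $H_1$ and these
discs only in $v_1,v_2$. The complementary ball $Q$ contains $H_1$ and the
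discs. Every $v_1$--$v_2$ path in $H_1$ is an unknotted arc in $Q$, since it
forms an unknot with $e'$.

In the linkless embedding of $H_2$, replace a similar thin ball around $e$ by
$Q$. A cycle of $H_1$ still bounds its disc, so it is split from every cycle
disjoint from it. Any other cycle either misses the interior of $Q$ or crosses
$Q$ in one unknotted arc. So a link with neither component in $H_1$ is
isotopic to a link in the embedding of $H_2$.
\end{proof}

We need a uniform description of $\mathcal P$. Let $\Pi$ be the Petersen
graph. For an independent set $I$ of vertices, let $\Pi_I$ be the result of a
$Y-\triangle$ exchange at each vertex of $I$. Exchanging the vertices of an
independent set of size four, one at a time, leads from $\Pi$ to $K_6$. This
gives five graphs, all with maximum degree at most 5 and none bipartite.
Exchanging the three neighbors of a vertex gives $K_{3,3,1}$. These six graphs
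therefore make up $\mathcal P$. They are projective planar, since $\Pi$ is the
antipodal quotient of the dodecahedron and a $Y-\triangle$ exchange can be
made within a surface.

The next lemma is proved by reducing to graphs with one extra edge, a method
due to Seymour \cite{seymour}. Such enlargements of Petersen-family graphs are
also studied in \cite{ipl}.

\begin{lem}\label{lem:edge}
Let $H$ be a 2-connected graph with a minor $P\in\mathcal P$, and let
$e=v_1v_2$ be an edge of $H$. Then $H$ has a Petersen minor in which $e$ is
still an edge.
\end{lem}

\begin{proof}
Write $P=\Pi_I$. We first show the following.
\begin{quote}
$(*)$ If $a,b$ are non-adjacent in $P$, then $P+ab$ becomes a Petersen-family
graph on deleting or contracting one edge that meets neither $a$ nor $b$.
\end{quote}
Indeed, $a$ and $b$ have a common neighbor $w$ in $\Pi$, and $w\notin I$. Let
$z$ be the third neighbor of $w$. If $z\notin I$, contracting $wz$ gives
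$\Pi_{I\cup\{w\}}$. If $z\in I$, with neighbors $w,s,t$, then deleting $st$
and renaming $w$ as $z$ gives $\Pi_{(I\setminus\{z\})\cup\{w\}}$.

Partition $V(H)$ into connected sets, one for each vertex of $P$, and choose
an edge of $H$ to represent each edge of $P$. If $v_1,v_2$ lie in different
sets, then $e$ is the edge $ab$ of a minor $P$ or $P+ab$, and $(*)$ finishes
the proof.

Suppose that both lie in the set $X$ of a vertex $v$. By Menger's theorem,
there are disjoint paths from $v_1$ and $v_2$ to the outside of $X$. Hence $X$
splits into connected sets $X_1\ni v_1$ and $X_2\ni v_2$, each with a neighbor
outside $X$. Say $X_1$ meets $d$ of the chosen edges and $X_2$ meets at least
as many, so that $d\le3$. If $d\le1$, transfer $X_1$ to a neighboring set,
along its chosen edge if it has one. This returns us to the previous
paragraph. Otherwise, contract $X_1$, $X_2$, and the other sets, keeping only
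$e$ and the chosen edges. Call the result $H'$.

If $d=2$, let $a,b,v_2$ be the neighbors of $v_1$ in $H'$. If $ab\in E(P)$,
then $H'-ab$ comes from $P$ by a $\triangle-Y$ exchange on $vab$. If not, $H'$
comes from $P+ab$ by that exchange. The operation in $(*)$ preserves the
triangle $vab$ and commutes with the exchange, so it turns $H'$ into a
Petersen-family graph containing $e$.

If $d=3$, then $P=K_{3,3,1}$, with parts $\{a_1,a_2,a_3\}$,
$\{b_1,b_2,b_3\}$, $\{v\}$. By symmetry, $v_1$ is adjacent to $a_1$, $a_2$,
and either $a_3$ or $b_3$. In the first case, deleting $a_3b_3$ gives
$K_{4,4}$ minus an edge. In the second, contracting $a_3b_3$ gives
$K_{3,3,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Suppose that $G$ is the $k$-sum of $A',B'\in\mathcal P$. It is intrinsically
linked by Proposition \ref{prop:sum}. Deleting or contracting an edge of $G$
leaves one summand with at most 14 edges, while the other remains projective
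planar. By Propositions \ref{prop:easy} and \ref{prop:glue}, the result has a
linkless embedding. So $G$ is minor-minimal.

Conversely, suppose that $G$ is minor-minimal intrinsically linked. Since $G$
has connectivity $k$, the graphs $A'$ and $B'$ are $k$-connected proper minors
of $G$, and so have linkless embeddings. By Proposition \ref{prop:glue}, each
has a Petersen minor, and by Theorem \ref{thm:k44} all such minors lie in
$\mathcal P$. We can choose these minors to retain the shared vertex when
$k=1$, by connectedness, and the edge $v_1v_2$ when $k=2$, by Lemma
\ref{lem:edge}. Their $k$-sum is a minor of $G$ and is intrinsically linked,
so it is all of $G$. Thus $A',B'\in\mathcal P$ and $G$ is their $k$-sum.
\end{proof}

\section{$K_{4,4}$ Minus an Edge}\label{sec:k44}

\begin{proof}[Proof of Theorem \ref{thm:k44}]
Let $G$ have parts $\{a_0,\dots,a_3\}$ and $\{b_0,\dots,b_3\}$, with $a_0b_0$
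missing, and suppose that $G$ is linklessly embedded. Orient each edge from
its $a$-end to its $b$-end. The edges at $a_0$ and $b_0$ form a forest, so
some $\{0,1\}$-valued weighting $x$ vanishes on them. Two disjoint cycles must
be 4-cycles, one through $a_0$ and the other through $b_0$. Their weights have
the form
\[
x(a_ib_j)-x(a_ib_k)\qquad\text{and}\qquad x(a_lb_n)-x(a_mb_n).
\]
Both lie in $\{-1,0,1\}$, contradicting Lemma \ref{lem:wind}.

For minimality, it is enough to show that $G-f$ and $G/f$ are apex for each
edge $f$. By symmetry, $f$ is $a_0b_1$ or $a_1b_1$. Delete $a_3$ and replace
the path $a_1b_0a_2$ by an edge. What remains of $G-f$ or $G/f$ has at most
nine edges and contains the triangle $a_1a_2b_2$. It is therefore planar, by
Kuratowski's theorem.
\end{proof}

\section{$K_7$ With Two Edges Deleted}\label{sec:k7}

Corollary \ref{cor:two} lets us merge the two triangle arguments of \cite{b}
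into one.

\begin{proof}[Proof of Theorem \ref{thm:k7}]
Number the vertices of $G$ from 1 to 7 so that the missing edges are either
$16,17$ or $23,45$. Suppose that $G$ is linklessly embedded. Each triangle
$1ij$ of $G-\{6,7\}$ has an edge whose contraction turns $G$ into $K_6$,
namely $1i$ in the first graph and $ij$ in the second. The contraction reduces
the triangle to two vertices, so Corollary \ref{cor:two} gives a 1-homologous
cycle disjoint from the triangle. Hence all these triangles are 0-homologous.
They generate the homology of $G-\{6,7\}$, since 1 is adjacent to $2,3,4,5$.
This contradicts Corollary \ref{cor:two} for $G$ and the vertices $6,7$.

A proper minor of $G$ is a subgraph either of $K_6$, which triangulates
$\RP^2$, or of $K_7$ with three edges deleted. If the three edges form a
matching or a path, delete a vertex that meets none of them. This leaves an
octahedron, or a tetrahedron with two faces coned off, so the graph is apex.
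The other three possibilities are projective planar:
\begin{itemize}
\item For a star, cone off one face of $K_6\subset\RP^2$.
\item For a two-edge path and a disjoint edge, delete an edge of
$K_6\subset\RP^2$ and cone off the resulting quadrilateral.
\item For a triangle, cone off the three faces of $K_4\subset\RP^2$, embedded
as the antipodal quotient of the cube.
\end{itemize}
Proposition \ref{prop:easy} now gives minimality.
\end{proof}

\section{Remarks}\label{sec:remarks}

Definition \ref{defn:linked} is the one used in the sequels \cite{ffms,ipl}.
The wording of the 2008 preprint \cite{b} also counts a split link with a
knotted component as non-trivial. Theorems \ref{thm:k44} and \ref{thm:k7} and
the ``if'' half of Theorem \ref{thm:low} are proved above under that reading
too, since our links are non-split and every cycle is unknotted in the
embeddings we build for minimality. The gluing argument for the ``only if''
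half, both here and in \cite{b}, concerns split links.

When $k=2$, it matters that $v_1v_2$ is an edge of both Petersen-family
graphs, as the introduction of \cite{b} describes. The count of 469 graphs in
that paper also includes gluings along non-adjacent pairs. By $(*)$ and
Proposition \ref{prop:sum}, those graphs are not minor-minimal. For example,
if $K_{3,3,1}$ is glued along $\{a_1,a_2\}$, then the edge $va_3$ can be
deleted, because $K_{3,3,1}+a_1a_2-va_3$ belongs to $\mathcal P$. Lemma
\ref{lem:edge} is what excludes such gluings from the classification.

\begin{thebibliography}{9}

\bibitem{b}
J. Bustamante, J. Federman, J. Foisy, K. Kozai, K. Matthews, K. McNamara,
E. Stark, and K. Trickey, Intrinsically linked graphs in projective space,
\textit{Algebr. Geom. Topol.} 9 (2009), 1255--1274. Our comments refer to the
2008 preprint, arXiv:0809.0454.

\bibitem{cg}
J. H. Conway and C. McA. Gordon, Knots and links in spatial graphs,
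\textit{J. Graph Theory} 7 (1983), 445--453.

\bibitem{duong}
Y. Duong, J. Foisy, K. Meehan, L. Merrill, and L. Snyder, Intrinsically linked
signed graphs in projective space, \textit{Discrete Math.} 312 (2012),
2009--2022.

\bibitem{ffms}
J. Federman, J. Foisy, K. McNamara, and E. Stark, Intrinsically triple-linked
graphs in $\RP^3$, \textit{Involve} 10 (2017), no.~1; arXiv:0811.1404.

\bibitem{ipl}
J. Foisy, L. \'A. Topete Galv\'an, E. Knowles, U. A. Nolasco, Y. Shen, and
L. Wickham, Intrinsically projectively linked graphs, arXiv:2206.06877.

\bibitem{hp}
J. Hoste and J. H. Przytycki, The $(2,\infty)$-skein module of lens spaces; a
generalization of the Jones polynomial, \textit{J. Knot Theory Ramifications}
2 (1993), 321--333.

\bibitem{rst}
N. Robertson, P. Seymour, and R. Thomas, Sachs' linkless embedding conjecture,
\textit{J. Combin. Theory Ser. B} 64 (1995), 185--227.

\bibitem{sachs}
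H. Sachs, On spatial representations of finite graphs, in \textit{Finite and
Infinite Sets (Eger, 1981)}, Colloq. Math. Soc. J\'anos Bolyai 37,
North-Holland, 1984, 649--662.

\bibitem{seymour}
P. D. Seymour, A note on the production of matroid minors,
\textit{J. Combin. Theory Ser. B} 22 (1977), 289--295.

\end{thebibliography}
\end{document}
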